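\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Lx}{\mathcal{L}_x}
\newcommand{\Dt}{\mathcal{D}_t}

\begin{document}

\title[The Fujita dichotomy for a double nonlocal heat equation]{A short proof of the Fujita dichotomy for a double nonlocal heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ferreira and de Pablo on blow-up and global existence for
$$
(\Dt+\Lx)u=u^p,\qquad x\in\R^N,\; t>0,
$$
where $\Dt$ is a derivative with memory and $\Lx$ is a radial L\'evy operator. Blow-up follows from Kaplan's method, because every Gaussian is a subeigenfunction of every such $\Lx$. Global existence, including the critical exponent, follows from a negative moment of the subordinating measures and an estimate in a single norm. The proof requires neither a restriction on the dimension nor a singularity of the spatial kernel at the origin, so it also strengthens the original theorem.
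\end{abstract}

\maketitle

\section{Introduction}

This note concerns nonnegative solutions of
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
(\Dt+\Lx)u=u^p,\qquad & x\in\R^N,\; 0<t<T,\\
u(x,0)=u_0(x),
\end{array}\right.
\end{equation}
with $N\ge1$, $p>1$ and $0\le u_0\in X=L^1(\R^N)\cap L^\infty(\R^N)$. We put $\|f\|_X=\max\{\|f\|_1,\|f\|_\infty\}$, and write $\star$ for convolution on $(0,t)$ and $*$ for convolution in $\R^N$. The two operators are
$$
\Dt f=\partial_t\big(\kappa\star(f-f(0))\big),\qquad
\Lx w(x)=\text{P.V.}\int_{\R^N}(w(x)-w(x+z))\J(z)\,dz.
$$
Our standing assumptions are
\begin{equation}\label{K0}\tag{K0}
\begin{array}{c}
\kappa,\ell\in L^1_{loc}([0,\infty))\ \text{are nonnegative and nonincreasing},\\[1mm]
\kappa\star\ell=1,\qquad \lim\limits_{t\to\infty}\kappa(t)=0,
\end{array}
\end{equation}
where $\ell$ is called the conjugate kernel of $\kappa$, and
\begin{equation}\label{J0}\tag{J0}
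\J\ge0\ \text{is radial},\qquad \int_{\R^N}\min\{1,|z|^2\}\J(z)\,dz<\infty.
\end{equation}
The following conditions, labelled as in \cite{FdP}, are in force only when mentioned:
\begin{align}
c_1t^{-\alpha}\le\kappa(t)\le c_2t^{-\alpha}&\quad\text{for } t>0, && 0<\alpha<1,\label{K1}\tag{K1}\\
\J(z)\le c|z|^{-N-\gamma}&\quad\text{for } |z|>1, && 0<\gamma\le\infty,\label{J1}\tag{J1}\\
\J(z)\ge c|z|^{-N-\omega}&\quad\text{for } |z|>1, && 0<\omega\le\infty,\label{J2}\tag{J2}\\
\J(z)\ge c|z|^{-N-\beta}&\quad\text{for } 0<|z|<1, && 0<\beta<2.\label{J3}\tag{J3}
\end{align}
Here $|z|^{-\infty}=0$ for $|z|>1$. The model operators are the Caputo derivative $\partial_t^\alpha$ and the fractional Laplacian $(-\Delta)^{\beta/2}$.

Solutions are understood through the Duhamel formula
\begin{equation}\label{mild}
u(t)=Z_t*u_0+\int_0^tY_{t-s}*u^p(s)\,ds,
\end{equation}
where $(Z_t,Y_t)$ is the fundamental pair of $\Dt+\Lx$. A solution \emph{blows up} if its maximal existence time is finite, in which case it is unbounded. Otherwise it is \emph{global}.

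\medskip
{\sc Previous results on blow-up}
\smallskip

The subject goes back to Kaplan \cite{Kaplan} and to Fujita \cite{Fujita}, who found the threshold $1+2/N$ for $\partial_tu-\Delta u=u^p$. For nonlocal diffusion without memory see \cite{Sugitani,GQ,Alfaro}, and Biler's short blow-up argument \cite{Biler}.

Zhang and Sun \cite{ZS} showed that the threshold does not change if $\partial_t$ is replaced by $\partial_t^\alpha$, but that small solutions are then global at the threshold as well. Cort\'azar, Quir\'os and Wolanski \cite{CQW} obtained the corresponding result for $\partial_t^\alpha+(-\Delta)^{\beta/2}$, with threshold $1+\beta/N$, from pointwise bounds for the fundamental pair. See \cite{SV} for anisotropic stable operators and \cite{FM} for time-dependent reactions. Vergara and Zacher \cite{VZ17} proved blow-up of large solutions for general memory kernels and local diffusion in bounded domains.

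Problem \eqref{P} in the present generality was studied by Ferreira and de Pablo \cite{FdP}. With their notation
$$
\overline\gamma=\min\{\gamma,2\},\qquad\varpi=\min\{\omega,2\},
$$
we prove the following form of their main theorem.

\begin{teo}\label{main}
Let $p>1$ and $0\le u_0\in X$, $u_0\not\equiv0$.
\begin{itemize}
\item[(i)] The solution with datum $Au_0$ blows up for every sufficiently large constant $A$.
\item[(ii)] If \eqref{J1} holds and $p<1+\overline\gamma/N$, the solution with datum $u_0$ blows up.
\item[(iii)] If \eqref{K1} and \eqref{J2} hold, $\J\not\equiv0$ and $p\ge1+\varpi/N$, the solution with datum $u_0$ is global and bounded whenever $\|u_0\|_X$ is small enough.
\end{itemize}
\end{teo}

This contains all four items of \cite[Theorem 1.1]{FdP}. That theorem assumes in addition \eqref{J1} in (i) and \eqref{K1} in (ii). In (iii) it assumes \eqref{J3} with $\beta>N\varpi/(N+\varpi)$, together with either $N<2\beta$ or $\Dt=\partial_t^\alpha$. In particular the restriction on $\beta$, whose necessity is left open in \cite{FdP}, is not needed. If \eqref{K1} holds and $\J$ is comparable to $|z|^{-N-\gamma}$ for $|z|>1$, the Fujita exponent is $1+\overline\gamma/N$ in every dimension, even for integrable $\J$.

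Three observations make the proof short.

First, every Gaussian $\varphi$ satisfies $\Lx\varphi\le\lambda\varphi$ with an explicit $\lambda$, whatever the tail of $\J$. This replaces the estimates for power-like test functions in \cite{FdP}, and no test function in time is required. Gaussian weights are classical for the Laplacian \cite[Section 17]{QS}, and \cite{FdP} uses them when $\gamma>2$; symmetrizing in $z$ removes that restriction. For Kaplan's method with mixed local and nonlocal operators see \cite{BPV}.

Second, $Z_t$ and $Y_t$ are averages of the heat kernel $G_\tau$ of $\Lx$. This is the subordination principle of \cite{Pruss}, used also in \cite{KSVZ,PV,FdP}. We only have to average the function $\tau^{-1/p}$, which is a Laplace transform, so bounds on the Laplace transforms of the averaging measures suffice. No Wright functions or pointwise kernel bounds are involved.

Third, the weighted-norm method of Weissler \cite{Weissler}, which is also the method of \cite{ZS,CQW,FdP}, closes in one step if it is run in $L^p\cap L^\infty$, with $p$ the reaction exponent. There is no auxiliary exponent to choose and no bootstrap to $L^\infty$.

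\medskip
{\sc Organization of the paper}
\smallskip

Section~\ref{sec-pair} constructs the fundamental pair, and Section~\ref{sec-basic} the maximal solution. Parts (i) and (ii) of Theorem~\ref{main} are proved in Section~\ref{sec-bup}, and part (iii) in Section~\ref{sec-global}. The Appendix contains the one estimate we need for the equation without memory. No result of \cite{FdP} is assumed. We write $c,C$ for positive constants that may vary from line to line.

\section{The fundamental pair}\label{sec-pair}

\subsection{The scalar equations}

Put $h=1\star\ell$ and $h_\kappa=1\star\kappa$. By monotonicity,
$$
1=(\kappa\star\ell)(t)\ge h_\kappa(t)\ell(t),\qquad t=(h_\kappa\star\ell)(t)\le h_\kappa(t)h(t).
$$
Since $h_\kappa(t)/t\to0$ as $t\to\infty$, and $\ell$ is nonincreasing, we get
\begin{equation}\label{hinf}
\lim_{t\to\infty}h(t)=\infty,\qquad \ell>0\ \text{ on }(0,\infty).
\end{equation}
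The same two inequalities show that \eqref{K1} implies
\begin{equation}\label{hK1}
\ell(t)\le Ct^{\alpha-1},\qquad h(t)\ge ct^\alpha.
\end{equation}

For $\mu\ge0$ and $g\in L^1_{loc}([0,\infty))$, the equation $y+\mu\,\ell\star y=g$ has exactly one locally integrable solution \cite[Section 2.3]{GLS}. Define $\varrho_i=\varrho_i(t;\mu)$ by
\begin{equation}\label{rho}
\varrho_1+\mu\,\ell\star\varrho_1=1,\qquad \varrho_2+\mu\,\ell\star\varrho_2=\ell.
\end{equation}
We use the classical theorem of Cl\'ement and Nohel \cite[Theorem 2.2]{CN} (see also \cite[Section 2]{VZ17}): \emph{if $\kappa\star\ell=1$ with $\kappa$ nonnegative and nonincreasing, then $\varrho_1,\varrho_2\ge0$ for every $\mu\ge0$.} By \eqref{rho} it follows that $\varrho_1\le1$ and $\varrho_2\le\ell$.

If two functions are locally integrable on $[0,\infty)$ and locally bounded on $(0,\infty)$, their convolution has the same properties and is continuous on $(0,\infty)$, as one sees by splitting the integral at $t/2$. We take $\ell$ right-continuous. Then \eqref{rho} defines right-continuous versions of the $\varrho_i$, and the relations below hold for every $t>0$.

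\begin{lema}\label{lem-Psi}
For each $t>0$ there are nonnegative measures $\Psi_1(t,d\tau)$ and $\Psi_2(t,d\tau)$ on $[0,\infty)$, of masses $1$ and $\ell(t)$ respectively, such that
\begin{equation}\label{laplace}
\varrho_i(t;\mu)=\int e^{-\mu\tau}\,\Psi_i(t,d\tau),\qquad\mu\ge0.
\end{equation}
For $0<a<1$ they satisfy
\begin{equation}\label{moment}
\int\tau^{-a}\,\Psi_1(t,d\tau)\le\frac{\Gamma(1-a)}{h(t)^a},\qquad
\int\tau^{-a}\,\Psi_2(t,d\tau)\le\frac{\Gamma(1-a)\,\ell(t)}{h(t)^a}.
\end{equation}
\end{lema}

\begin{proof}
For $\mu,\nu\ge0$ we have the resolvent identity
\begin{equation}\label{resolvent}
\varrho_i(\cdot\,;\nu)-\varrho_i(\cdot\,;\mu)=(\mu-\nu)\,\varrho_2(\cdot\,;\mu)\star\varrho_i(\cdot\,;\nu),
\end{equation}
because both sides solve $y+\mu\,\ell\star y=(\mu-\nu)\,\ell\star\varrho_i(\cdot\,;\nu)$. Hence $\varrho_i(t;\cdot)$ is continuous on $[0,\infty)$ and $\partial_\mu\varrho_i=-\varrho_2\star\varrho_i$. By induction,
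$$
(-\partial_\mu)^n\varrho_i=n!\,\underbrace{\varrho_2\star\dots\star\varrho_2}_{n\text{ factors}}\star\,\varrho_i\ge0.
$$
The differentiations are justified by dominated convergence, since $0\le\varrho_i\le1+\ell$. Bernstein's theorem \cite[Theorem 1.4]{SSV} states that a function whose derivatives on $(0,\infty)$ alternate in sign in this way is the Laplace transform of a nonnegative measure on $[0,\infty)$. This gives \eqref{laplace}, and $\mu=0$ gives the masses.

With $i=1$ and $\nu=0$, \eqref{resolvent} reads $\varrho_1=1-\mu\,(1\star\varrho_2)$. So $\varrho_1$ is continuous and nonincreasing in $t$, with $\varrho_1(0;\mu)=1$. Therefore $\ell\star\varrho_1\ge h\varrho_1$, while $\ell\star\varrho_2\ge\ell\cdot(1\star\varrho_2)$ because $\ell$ is nonincreasing. Inserting these in \eqref{rho} we obtain
$$
\varrho_1(t;\mu)\le\frac1{1+\mu h(t)},\qquad \varrho_2(t;\mu)\le\ell(t)\varrho_1(t;\mu).
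$$
(These bounds are known; see \cite{VZ15} for the first and \cite{FdP} for the second.) Finally, $\Gamma(a)\tau^{-a}=\int_0^\infty\mu^{a-1}e^{-\mu\tau}\,d\mu$, so by Tonelli's theorem
$$
\int\tau^{-a}\,\Psi_i(t,d\tau)=\frac1{\Gamma(a)}\int_0^\infty\mu^{a-1}\varrho_i(t;\mu)\,d\mu.
$$
Now \eqref{moment} follows from $\int_0^\infty\mu^{a-1}(1+\mu h)^{-1}d\mu=\Gamma(a)\Gamma(1-a)h^{-a}$.
\end{proof}

\subsection{The kernels $Z_t$ and $Y_t$}

The symbol of $\Lx$ is
$$
m(\xi)=\int_{\R^N}(1-\cos(z\cdot\xi))\J(z)\,dz,\qquad 0\le m(\xi)\le C(1+|\xi|^2).
$$
By the L\'evy--Khintchine theorem \cite[Theorem 8.1]{Sato}, for each $\tau\ge0$ there is a probability measure $G_\tau$ with Fourier transform $\widehat G_\tau=e^{-\tau m}$. Set
\begin{equation}\label{subord}
Z_t=\int G_\tau\,\Psi_1(t,d\tau),\qquad Y_t=\int G_\tau\,\Psi_2(t,d\tau),
\end{equation}
and $Z_0=\delta$. By \eqref{laplace},
$$
\widehat Z_t(\xi)=\varrho_1(t;m(\xi)),\qquad\widehat Y_t(\xi)=\varrho_2(t;m(\xi)),
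$$
which is the definition of the fundamental pair in \cite{FdP}. Both are nonnegative measures, and
\begin{equation}\label{contr}
\|Z_t*f\|_q\le\|f\|_q,\qquad\|Y_t*f\|_q\le\ell(t)\|f\|_q,\qquad1\le q\le\infty.
\end{equation}

By L\'evy's continuity theorem, $t\mapsto Z_t$ is weakly continuous on $[0,\infty)$ and $t\mapsto Y_t$ is weakly right-continuous on $(0,\infty)$. Since translations act continuously on $L^1$, for $f\in L^1$ the maps $t\mapsto Z_t*f$ and $t\mapsto Y_t*f$ are respectively continuous and right-continuous in $L^1$.

\section{Basic theory}\label{sec-basic}

\begin{defi}
A \emph{solution} of \eqref{P} on $[0,T)$ is a nonnegative function $u\in C([0,T);L^1(\R^N))$, bounded on $\R^N\times[0,t]$ for each $t<T$, that satisfies \eqref{mild} for $0\le t<T$.
\end{defi}

\begin{prop}\label{prop-local}
For $0\le u_0\in X$ there are $T\in(0,\infty]$ and a solution $u$ on $[0,T)$ of which every solution is a restriction. If $T<\infty$, then $u$ is unbounded. If $u_0$ is uniformly continuous, then $u\in C([0,T);X)$.
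\end{prop}

\begin{proof}
For $M>0$ the function $g_M(s)=\min\{s,M\}^p$ has Lipschitz constant $pM^{p-1}$ on $[0,\infty)$. Choose $k$ so large that $pM^{p-1}\int_0^\infty e^{-ks}\ell(s)\,ds\le1/2$. Let $E_M$ be the complete metric space of nonnegative $v\in C([0,\infty);L^1)$ for which the norm $\sup_{t\ge0}e^{-kt}\|v(t)\|_X$ is finite, and put
$$
\Phi_Mv(t)=Z_t*u_0+\int_0^tY_s*g_M(v(t-s))\,ds.
$$
This is continuous in $t$ with values in $L^1$, by dominated convergence. By \eqref{contr}, $\Phi_M$ maps $E_M$ into itself and is a contraction of ratio $1/2$. Let $u_M$ be its fixed point.

The same contraction estimate on a finite interval shows that a solution which is bounded by $M$ on $[0,t_0)$ equals $u_M$ there. Hence any two solutions agree on their common interval.

Suppose that a solution is bounded by $K$ on $[0,t_0)$, where $0\le t_0<\infty$. Take $M=K+\|u_0\|_\infty+K^ph(t_0+1)+1$, and $0<\eta\le1$ with $M^ph(\eta)\le1$. For $t<t_0+\eta$,
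$$
\|u_M(t)\|_\infty\le\|u_0\|_\infty+K^ph(t_0+1)+M^ph(\eta)\le M,
$$
so $u_M$ is a solution on $[0,t_0+\eta)$. For $t_0=0$ the assumption is empty and we get local existence. For $t_0>0$ we get that a bounded solution can be continued.

Translations also act continuously on the closed subspace $X_0\subset X$ of uniformly continuous functions. If $u_0\in X_0$, the construction therefore works with $C([0,\infty);X_0)$ in place of $C([0,\infty);L^1)$, which proves the last assertion.
\end{proof}

The solutions in \cite{FdP} are required to lie in $C([0,T);X)$. They are solutions in our sense, so the blow-up results below apply to all of them. Conversely, continuous compactly supported data in Theorem~\ref{main} (i) and (iii) give blowing-up and global solutions in that class.

\section{Blow-up}\label{sec-bup}

For $r>0$ put
$$
\varphi_r(x)=(\pi r^2)^{-N/2}e^{-|x|^2/r^2},\qquad
\lambda(r)=\int_{\R^N}\big(1-e^{-|z|^2/r^2}\big)\J(z)\,dz.
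$$
Then $\int\varphi_r=1$, and $\lambda(r)<\infty$ by \eqref{J0}.

\begin{lema}\label{lem-gauss}
$\Lx\varphi_r\le\lambda(r)\varphi_r$ in $\R^N$.
\end{lema}

\begin{proof}
Since $\J$ is even,
$$
\Lx\varphi_r(x)=\int_{\R^N}\Big(\varphi_r(x)-\frac{\varphi_r(x+z)+\varphi_r(x-z)}2\Big)\J(z)\,dz,
$$
and the integral converges absolutely in $X$ by \eqref{J0}. It remains to note that
\[
\frac{\varphi_r(x+z)+\varphi_r(x-z)}2=\varphi_r(x)\,e^{-|z|^2/r^2}\cosh\frac{2x\cdot z}{r^2}\ge\varphi_r(x)\,e^{-|z|^2/r^2}.\qedhere
\]
\end{proof}

\begin{teo}\label{teo-kaplan}
The solution of \eqref{P} blows up if, for some $r>0$,
\begin{equation}\label{criterion}
\Big(\int_{\R^N}u_0\varphi_r\Big)^{p-1}>\lambda(r).
\end{equation}
\end{teo}

\begin{proof}
Suppose that $u$ is global. Write $\varphi=\varphi_r$ and $\lambda=\lambda(r)$, and consider the continuous function $F(t)=\int u(t)\varphi$. The Fourier transform of \eqref{mild} is $\widehat u=\varrho_1\widehat u_0+\varrho_2\star\widehat{u^p}$, with $\mu=m(\xi)$. By \eqref{rho},
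$$
\widehat u+m\,\ell\star\widehat u=\widehat u_0+\ell\star\widehat{u^p}.
$$
We multiply by the Gaussian $\widehat\varphi$ and integrate in $\xi$. Parseval's identity, Jensen's inequality and Lemma~\ref{lem-gauss} give
\begin{equation}\label{F}
F=F(0)+\ell\star\Big(\int u^p\varphi-\int u\,\Lx\varphi\Big)\ge F(0)+\ell\star(F^p-\lambda F).
\end{equation}

There is no first time $t_1$ at which $F^{p-1}=\lambda$, since \eqref{F} would give $F(t_1)\ge F(0)$, contrary to \eqref{criterion}. Thus $F^{p-1}>\lambda$ for all times, and \eqref{F} yields
$$
F\ge F(0),\qquad F\ge2\theta\,\ell\star F^p,\qquad\text{where }\ 2\theta=1-\lambda F(0)^{1-p}>0.
$$
For $0<t_0\le t\le t_0+1$ it follows that $F(t)\ge2\theta F(0)^ph(t_0)$, and also that $F(t)\ge2\theta\ell(1)\int_{t_0}^tF^p$. Averaging these two bounds,
$$
F(t)\ge W(t):=\theta F(0)^ph(t_0)+\theta\ell(1)\int_{t_0}^tF^p(s)\,ds.
$$
Hence $W'\ge\theta\ell(1)W^p$, and integrating over $[t_0,t_0+1]$ we find
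$$
\big(\theta F(0)^ph(t_0)\big)^{1-p}\ge(p-1)\theta\ell(1).
$$
By \eqref{hinf}, this is false for large $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (i) and (ii)]
For (i), the datum $Au_0$ satisfies \eqref{criterion} with $r=1$ when $A$ is large.

For (ii), choose $\sigma$ with $N(p-1)<\sigma<\overline\gamma$. Since $1-e^{-s^2}\le\min\{1,s^2\}\le s^\sigma$ for $s\ge0$, condition \eqref{J1} gives, for $r\ge1$,
$$
\lambda(r)\le r^{-2}\int_{|z|\le1}|z|^2\J(z)\,dz+r^{-\sigma}\int_{|z|>1}|z|^\sigma\J(z)\,dz\le Cr^{-\sigma}.
$$
On the other hand, $\int u_0\varphi_r\ge r^{-N}\int u_0\varphi_1=cr^{-N}$ for $r\ge1$. So \eqref{criterion} holds for large $r$.
\end{proof}

\section{Global solutions}\label{sec-global}

In this section the hypotheses of Theorem~\ref{main} (iii) are in force. Put
$$
\|f\|_*=\max\{\|f\|_p,\|f\|_\infty\},\qquad [f]=\sup_{\tau>0}\tau^{1/p}\|G_\tau*f\|_*.
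$$
The first norm is chosen so that $\|f^p\|_X=\|f\|_*^p$ for $f\ge0$.

\begin{lema}\label{lem-ZY}
For $f\in X$ we have $[f]\le C\|f\|_X$ and, for all $t>0$,
$$
\|Z_t*f\|_*\le Ct^{-\alpha/p}[f],\qquad \|Y_t*f\|_*\le Ct^{\alpha-1-\alpha/p}[f].
$$
\end{lema}

\begin{proof}
Lemma~\ref{lem-heat} gives $\|G_\tau*f\|_\infty\le C(1+\tau)^{-N/\varpi}\|f\|_X$. Interpolating with $\|G_\tau*f\|_1\le\|f\|_1$, and using $N(p-1)\ge\varpi$, we get
$$
\|G_\tau*f\|_*\le C(1+\tau)^{-\frac{N(p-1)}{\varpi p}}\|f\|_X\le C\tau^{-1/p}\|f\|_X.
$$
This is the first assertion. By \eqref{subord}, Minkowski's inequality and \eqref{moment} with $a=1/p$,
$$
\|Z_t*f\|_*\le[f]\int\tau^{-1/p}\,\Psi_1(t,d\tau)\le Ch(t)^{-1/p}[f],
$$
and likewise $\|Y_t*f\|_*\le C\ell(t)h(t)^{-1/p}[f]$. We conclude by \eqref{hK1}.
\end{proof}

Since $[u_0]\le C\|u_0\|_X$, the next result implies Theorem~\ref{main} (iii).

\begin{teo}\label{teo-global}
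There is $\varepsilon>0$ such that, if $0\le u_0\in X$ and $[u_0]\le\varepsilon$, the solution of \eqref{P} is global and bounded, and $\|u(t)\|_*\le Ct^{-\alpha/p}$ for all $t>0$.
\end{teo}

\begin{proof}
We use the notation of the proof of Proposition~\ref{prop-local}. Suppose that $v\in E_M$ satisfies
\begin{equation}\label{ball}
\|v(t)\|_*\le\delta t^{-\alpha/p}\qquad\text{for all }t>0.
\end{equation}
Then $\|g_M(v(s))\|_X\le\|v(s)\|_*^p\le\delta^ps^{-\alpha}$, and Lemma~\ref{lem-ZY} gives
$$
\|\Phi_Mv(t)\|_*\le C\varepsilon t^{-\alpha/p}+C\delta^p\int_0^t(t-s)^{\alpha-1-\alpha/p}s^{-\alpha}\,ds
\le C_0(\varepsilon+\delta^p)\,t^{-\alpha/p}.
$$
The Beta integral converges because $p>1$ and $0<\alpha<1$, and $C_0$ does not depend on $M$. Fix $\delta>0$ with $C_0\delta^{p-1}\le1/2$ and put $\varepsilon=\delta/(2C_0)$. Then \eqref{ball} defines a closed subset of $E_M$ that contains $0$ and is invariant under $\Phi_M$. It therefore contains the fixed point $u_M$.

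On each compact subinterval of $[0,T)$ we have $u=u_M$ for large $M$. Hence $\|u(t)\|_*\le\delta t^{-\alpha/p}$ on $(0,T)$. As $u$ is also bounded near $t=0$, it is bounded on $[0,T)$, and $T=\infty$ by Proposition~\ref{prop-local}.
\end{proof}

\begin{rem}
If \eqref{J3} also holds, it is enough that $\|u_0\|_1$ be small in terms of $\|u_0\|_\infty$, as in \cite[Section 5]{FdP}. Indeed, \eqref{mlow} then gives $m(\xi)\ge c|\xi|^\beta$ for $|\xi|\ge1$. With \eqref{mn}, this yields $\|G_\tau\|_\infty\le\int e^{-\tau m}\,d\xi\le C(\tau_0)\tau^{-N/\varpi}$ for $\tau\ge\tau_0>0$. Interpolating as in Lemma~\ref{lem-ZY},
$$
[u_0]\le\tau_0^{1/p}\|u_0\|_X+C(\tau_0)\|u_0\|_1.
$$
One chooses first $\tau_0$ and then $\|u_0\|_1$ small.
\end{rem}

\appendix
\section{The equation without memory}

The following decay estimate needs no singularity of $\J$, because the datum is bounded. The idea is to remove from $G_\tau$ a part of exponentially small mass, as in \cite{CCR} for integrable kernels.

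\begin{lema}\label{lem-heat}
If \eqref{J2} holds and $\J\not\equiv0$, then
$$
\|G_\tau*f\|_\infty\le C(1+\tau)^{-N/\varpi}\|f\|_X,\qquad\tau\ge0,\; f\in X.
$$
\end{lema}

\begin{proof}
Let $j=\min\{\J,1\}\in X$ and $b=\int j>0$. Let $m_1\ge0$ and $G^1_\tau$ be the symbol and the heat kernel associated with $\J-j$, which satisfies \eqref{J0}. Then $m=m_1+b-\widehat j$.

We first bound $m$ from below. Since $1-\cos s\ge s^2/3$ for $|s|\le1$ and $\J$ is radial,
\begin{equation}\label{mlow}
m(\xi)\ge\frac{|\xi|^2}{3N}\int_{|z|<1/|\xi|}|z|^2\J(z)\,dz.
\end{equation}
For small $|\xi|$ the integral is bounded below by a positive constant, and by $c|\xi|^{\omega-2}$ if $\omega<2$. Moreover $m$ is continuous and positive for $\xi\ne0$, and $m\ge b-\widehat j\to b$ as $|\xi|\to\infty$. Hence, for some $0<c_0\le b/2$,
\begin{equation}\label{mn}
m(\xi)\ge n(\xi):=c_0\min\{1,|\xi|^\varpi\}.
\end{equation}

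Now write $G_\tau*f=e^{-b\tau}G_\tau^1*f+R_\tau$. The first term is bounded by $e^{-b\tau}\|f\|_\infty$. For the second,
$$
\widehat R_\tau=\big(e^{-\tau m}-e^{-\tau(m_1+b)}\big)\widehat f
=\widehat j\,\widehat f\int_0^\tau e^{-(\tau-s)(m_1+b)}e^{-sm}\,ds.
$$
The last integral is at most $\int_0^\tau e^{-(\tau-s)b}e^{-sn}\,ds\le(2/b)e^{-\tau n}$, since $n\le b/2$. We integrate $|\widehat R_\tau|$ over $|\xi|\le1$ and over $|\xi|>1$, using the Cauchy--Schwarz inequality and Plancherel's theorem in the second region. This gives
$$
\|R_\tau\|_\infty\le C\|j\|_1\|f\|_1\int_{|\xi|\le1}e^{-c_0\tau|\xi|^\varpi}d\xi+Ce^{-c_0\tau}\|j\|_2\|f\|_2,
$$
which is at most $C(1+\tau)^{-N/\varpi}\|f\|_X$.
\end{proof}

\end{document}
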